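\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\sep}[2]{[#1 \,\vert\, #2]}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Mag}{Mag}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\title[A short proof of the Holmes--Thompson bound on magnitude]
{A short proof of the Holmes--Thompson bound on the magnitude of a
  convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
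  Meckes showed that, in a hypermetric normed space, a weighted sum of
  the Holmes--Thompson intrinsic volumes of a convex body bounds its
  magnitude from above. We derive this bound from one application of
  the Cauchy--Schwarz inequality, to functions defined by the lowest
  points of the cells of a hyperplane arrangement. The proof needs no
  $\ell_1$ integral geometry, no approximation, and no property of
  magnitude beyond its definition. It applies without change to convex
  sets in hyperbolic space.
\end{abstract}

\maketitle

MSC class: 52A20; 51F99, 52A22, 60D05

\section{Introduction}
\label{S:intro}

Leinster's magnitude \cite{Leinster} assigns to a metric space an
effective number of points. It is rarely possible to compute it
exactly, but for subsets of normed spaces it is closely tied to
integral geometry; see \cite{LeMe-survey}. One such tie is a theorem
of Meckes \cite{MM-HT}, Theorem \ref{T:main} below, which controls
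magnitude by Holmes--Thompson intrinsic volumes. Its consequences
include Reisner's sharp lower bound on the volume product of a zonoid
and Sudakov's minoration. The purpose of this paper is to give a short
and direct proof of that theorem. We begin with the definitions,
keeping the normalizations of \cite{MM-HT}.

Call a metric space $(X,d)$ \textbf{positive definite} if the kernel
$e^{-d(x,y)}$ is strictly positive definite on each finite subset.
When $X$ is also compact, its \textbf{magnitude} is
\begin{equation}
  \label{E:mag-def}
  \Mag(X,d) = \sup_w \frac{w(X)^2}{\iint e^{-d(x,y)} \, dw(x) \, dw(y)},
\end{equation}
where $w$ ranges over the finite signed Borel measures on $X$ for
which the denominator is nonzero \cite{MM-pdms}.

A normed space $E = (\R^n, \norm{\cdot})$ is \textbf{hypermetric} if
\begin{equation}
  \label{E:Levy}
  \norm{x} = \int_{S^{n-1}} \abs{\inprod{x}{\theta}} \, d\rho(\theta)
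\end{equation}
for some finite even Borel measure $\rho \ge 0$. This is one of
several classically equivalent conditions; others are that $E$ is
positive definite, and that $E$ embeds isometrically in $L_1$ (see
\cite[Section 6.1]{DeLa} and \cite[Section 6.1]{Koldobsky}).

Write $B$ for the unit ball of such a space and $\mathcal{K}^n$ for
the family of nonempty compact convex sets in $\R^n$. For
$1 \le m \le n$, the \textbf{Holmes--Thompson intrinsic volume}
$\mu_m^E$ is the unique continuous, translation-invariant, even
valuation on $\mathcal{K}^n$, homogeneous of degree $m$, such that
\begin{equation}
  \label{E:HT-def}
  \mu_m^E(K) = \vol_m(K) \vol_m\bigl((B \cap F)^\circ\bigr)
\end{equation}
whenever $K$ lies in an $m$-dimensional linear subspace $F$, the polar
being taken in $F$ \cite{ScWi,Schneider-ivms}. By convention
$\mu_0^E = 1$.

\begin{thm}[Meckes {\cite[Theorem 1.2]{MM-HT}}]
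  \label{T:main}
  For every hypermetric normed space $E = (\R^n, \norm{\cdot})$ and
  every $K \in \mathcal{K}^n$,
  \[
    \Mag(K, \norm{\cdot}) \le \sum_{m=0}^n 4^{-m} \mu_m^E(K)
    \le e^{\mu_1^E(K)/4}.
  \]
\end{thm}

The only earlier proof we know of goes through $\ell_1^N$ and has two
stages. The first is due to Leinster and Meckes \cite[Theorem
4.6]{LeMe-survey}. They compute the magnitude of $\ell_1$-convex
unions of grid cubes by inclusion--exclusion and then refine the grid,
relying on the integral geometry that Leinster built for the $1$-norm
\cite{Leinster-int}. The second stage, carried out in
\cite{MM-intrinsic} for Euclidean space and in \cite{MM-HT} in
general, approximates $E$ by subspaces of $\ell_1^N$ and appeals to
the Gromov--Hausdorff lower semicontinuity of magnitude.

Our proof replaces both stages. By Crofton's formula, the sum in
Theorem \ref{T:main} is the total mass of a measure $\lambda$ on the
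tuples of hyperplanes that have a common point in $K$. We will write
down functions $\psi_x$ of such a tuple that satisfy
\begin{equation}
  \label{E:two-identities}
  \int \psi_x \, d\lambda = 1
  \qquad \text{and} \qquad
  \int \psi_x \psi_y \, d\lambda = e^{-\norm{x-y}}
  \qquad (x, y \in K).
\end{equation}
The first inequality of the theorem is then Cauchy--Schwarz. Both
identities come from the fact that each cell of an arrangement has
exactly one lowest point.

The devices behind this are old. Crofton formulas in hypermetric
normed spaces are due to Schneider and Wieacker \cite{ScWi}, and
\cite{MM-HT} uses them as well. Labeling a cell by its lowest point is
standard, both for counting the cells of an arrangement \cite[Section
6.1]{Matousek} and in the study of random mosaics \cite[Chapter
10]{ScWe}. Lemma \ref{T:total-mass} is a Poisson version of the
decomposition of a random sample according to its optimal basis, as in
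Clarkson--Shor \cite{ClSh} and G\"artner--Welzl \cite{GaWe}. Random
tessellations have also been used to represent the kernel
$e^{-\norm{x-y}}$ \cite{Mondrian,ORTr}. What appears to be new is the
second identity in \eqref{E:two-identities}, and its use to bound
magnitude.

\medskip

Section \ref{S:proof} contains the whole proof. In Section
\ref{S:hyperbolic} we apply the same argument in hyperbolic space, and
in Section \ref{S:Poisson} we explain its probabilistic meaning.

\section{Proof of Theorem \ref{T:main}}
\label{S:proof}

Fix $K \in \mathcal{K}^n$, and let $\cH$ be the space of affine
hyperplanes that meet $K$. For $x, y \in K$, let
$\sep{x}{y} \subseteq \cH$ be the set of hyperplanes that
\textbf{separate} $x$ from $y$, meaning that the two points lie
strictly on opposite sides. For $S = (H_1, \dots, H_m) \in \cH^m$ put
$K_S = K \cap H_1 \cap \dots \cap H_m$, and let
\[
  \Omega_m = \{ S \in \cH^m : K_S \neq \emptyset \}.
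\]
In particular $\Omega_1 = \cH$, while $\Omega_0$ consists of the empty
tuple, to which a zero-fold product measure gives mass $1$.

We first restate the quantities in the theorem in terms of
hyperplanes. This is the formula of Schneider and Wieacker
\cite[formula (64)]{ScWi}; we include the verification in order to fix
the constants.

\begin{prop}
  \label{T:Crofton}
  There is a finite Borel measure $\nu$ on $\cH$ such that
  \begin{equation}
    \label{E:Crofton}
    \nu\{H : x \in H\} = 0
    \qquad \text{and} \qquad
    \nu\sep{x}{y} = \norm{x-y}
    \qquad (x, y \in K),
  \end{equation}
  and such that $\frac{2^m}{m!} \nu^m(\Omega_m)$ equals $\mu_m^E(K)$
  for $m \le n$ and vanishes for $m > n$.
\end{prop}

\begin{proof}
  Push $d\rho(\theta) \, dt$ forward under
  $(\theta,t) \mapsto \{z : \inprod{z}{\theta} = t\}$, and let $\nu$
  be the restriction to $\cH$. Integrating first in $t \in \R$ gives
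  \eqref{E:Crofton}, by \eqref{E:Levy}, and also
  \[
    \nu^m(\Omega_m) = \int \vol_m(AK) \, d\rho(\theta_1) \cdots d\rho(\theta_m),
  \]
  where $A$ is the matrix with rows $\theta_1, \dots, \theta_m$. This
  is zero if $m > n$. For $1 \le m \le n$ it is, like its integrand, a
  continuous, translation-invariant, even, $m$-homogeneous valuation
  in $K$, so it remains to check \eqref{E:HT-def}. If $K \subseteq F$,
  then $\vol_m(AK) = \abs{\det (A|_F)} \vol_m(K)$. The body
  $(B \cap F)^\circ$ has support function \eqref{E:Levy} on $F$, so by
  the formula for the volume of a zonoid \cite[Section 5.3]{Schneider}
  its volume is $\frac{2^m}{m!} \int \abs{\det (A|_F)} \, d\rho^m$, as
  required.
\end{proof}

By the \textbf{lowest point} of a set in $\mathcal{K}^n$ we mean its
unique point of least Euclidean norm. By convexity, a point that is
locally lowest is lowest. For $S \in \Omega_m$, let $p_S$ be the
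lowest point of $K_S$.

If $x \in K$ lies on no hyperplane of a tuple $S \in \cH^m$, its
\textbf{cell} is the compact convex set
\[
  C_x(S) = \{ z \in K : \text{no hyperplane of $S$ separates $z$ from $x$} \}
  \supseteq K_S.
\]
If in addition $S \in \Omega_m$ and $p_S$ is the lowest point of
$C_x(S)$, we call $S$ a \textbf{base} for $x$. We put $b_x(S) = 1$
when $S$ is a base for $x$, and $b_x(S) = 0$ in all other cases.

For $S = (H_1, \dots, H_N) \in \cH^N$ and
$I \subseteq \{1, \dots, N\}$, write $S_I = (H_i)_{i \in I}$. Call $S$
\textbf{generic} if $p_{S_I} \notin H_j$ whenever
$K_{S_I} \neq \emptyset$ and $j \notin I$. Since $p_{S_I}$ does not
depend on $H_j$, Fubini's theorem and \eqref{E:Crofton} show that
$\nu^N$-almost every $S$ is generic.\footnote{The maps $S \mapsto p_S$
  and $(x,S) \mapsto b_x(S)$ are Borel. Indeed, by compactness the
  least Euclidean norm on $C_x(S)$, or on $K_S \cap G$ for a fixed
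  closed set $G$, is lower semicontinuous in $(x,S)$ (with value
  $\infty$ on the empty set). Each of the conditions $p_S \in G$ and
  $b_x(S) = 1$ says that two such functions are equal.}

\begin{lemma}
  \label{T:bases}
  Let $S = (H_1, \dots, H_N) \in \cH^N$ be generic, and let
  $x, y \in K$ lie on none of the $H_j$.
  \begin{enumerate}
  \item There is exactly one $I \subseteq \{1, \dots, N\}$ such that
    $S_I$ is a base for $x$ and $H_j \notin \sep{x}{p_{S_I}}$ for all
    $j \notin I$.
  \item Suppose $S$ is a base for $x$. Then $S$ is a base for $y$ if
    and only if $H_j \notin \sep{x}{y}$ for all $j$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Let $p$ be the lowest point of $C_x(S)$, and let
  $J = \{j : p \in H_j\}$. The cells $C_x(S)$ and $C_x(S_J)$ agree
  near $p$, so $p$ is the lowest point of $C_x(S_J)$, and hence of
  $K_{S_J}$. Thus $J$ has the stated properties. If $I$ also has them,
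  then $p_{S_I}$ is the lowest point of $C_x(S_I)$ and lies in the
  subset $C_x(S)$, so $p_{S_I} = p$. Genericity now gives $I = J$.

  (2) If no $H_j$ separates $x$ from $y$, then $C_x(S) = C_y(S)$.
  Conversely, suppose $S$ is a base for both points. Fix $j$, and let
  $q$ be the lowest point of $K \cap \bigcap_{i \neq j} H_i$. By
  genericity $q \neq p_S$, so $q$ is strictly lower than $p_S$ and
  lies in neither $C_x(S)$ nor $C_y(S)$. As $q$ is on all the other
  hyperplanes, $H_j$ must separate $q$ from both $x$ and $y$.
  Therefore $x$ and $y$ are on the same side of $H_j$.
\end{proof}

\begin{lemma}
  \label{T:total-mass}
  If $x \in K$ and $\sigma \ll \nu$ is a finite nonnegative measure on
  $\cH$, then
  \[
    \sum_{m \ge 0} \frac{1}{m!} \int_{\Omega_m}
    b_x(S) \, e^{-\sigma\sep{x}{p_S}} \, d\sigma^m(S) = 1.
  \]
\end{lemma}

\begin{proof}
  Let $a = \sigma(\cH)$. Up to a $\sigma^N$-null set, Lemma
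  \ref{T:bases}(1) partitions $\cH^N$ according to the set $I$. Adding
  the measures of the parts, we get
  \[
    a^N = \sum_{m=0}^N \binom{N}{m} \int_{\Omega_m}
    b_x(S) \bigl(a - \sigma\sep{x}{p_S}\bigr)^{N-m} \, d\sigma^m(S).
  \]
  Multiply by $e^{-a}/N!$ and sum over $N \ge 0$; all terms are
  nonnegative.
\end{proof}

The theorem follows by using Lemma \ref{T:total-mass} twice.

\begin{proof}[Proof of Theorem \ref{T:main}]
  On the disjoint union $\Omega$ of the sets $\Omega_m$, define a
  measure $\lambda$ and, for $x \in K$, functions $\psi_x \ge 0$ by
  \[
    \lambda = \frac{\nu^m}{2^m m!}
    \qquad \text{and} \qquad
    \psi_x(S) = 2^m b_x(S) \, e^{-\nu\sep{x}{p_S}}
    \qquad \text{on } \Omega_m.
  \]
  Lemma \ref{T:total-mass} with $\sigma = \nu$ says that
  $\int \psi_x \, d\lambda = 1$.

  Next fix $x, y \in K$, and let $\sigma$ be the restriction of $2\nu$
  to $\cH \setminus \sep{x}{y}$. By Lemma \ref{T:bases}(2),
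  $2^m b_x b_y \, d\nu^m = b_x \, d\sigma^m$. Given $p \in K$, almost
  every hyperplane in $\sep{x}{y}$ separates $p$ from exactly one of
  $x$ and $y$, and almost every other hyperplane separates $p$ from
  both or from neither. Hence
  \[
    \nu\sep{x}{p} + \nu\sep{y}{p} = \nu\sep{x}{y} + \sigma\sep{x}{p},
  \]
  and Lemma \ref{T:total-mass} gives
  \[
    \int \psi_x \psi_y \, d\lambda
    = e^{-\nu\sep{x}{y}} \sum_{m \ge 0} \frac{1}{m!} \int_{\Omega_m}
    b_x(S) \, e^{-\sigma\sep{x}{p_S}} \, d\sigma^m(S)
    = e^{-\norm{x-y}}.
  \]
  This proves \eqref{E:two-identities}.

  Now let $w$ be a finite signed measure on $K$, and put
  $\Psi = \int \psi_x \, dw(x)$. By \eqref{E:two-identities}, Fubini's
  theorem (justified by the same identities integrated against
  $\abs{w}$), and the Cauchy--Schwarz inequality,
  \[
    w(K)^2 = \left( \int \Psi \, d\lambda \right)^2
    \le \lambda(\Omega) \int \Psi^2 \, d\lambda
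    = \lambda(\Omega) \iint e^{-\norm{x-y}} \, dw(x) \, dw(y).
  \]
  Since $\Omega_m \subseteq \cH^m$, we conclude that
  \begin{equation}
    \label{E:final}
    \Mag(K, \norm{\cdot}) \le \lambda(\Omega)
    = \sum_{m \ge 0} \frac{\nu^m(\Omega_m)}{2^m m!} \le e^{\nu(\cH)/2}.
  \end{equation}
  By Proposition \ref{T:Crofton}, the sum is
  $\sum_{m=0}^n 4^{-m} \mu_m^E(K)$ and $\nu(\cH) = \mu_1^E(K)/2$.
\end{proof}

\section{Application: convex sets in hyperbolic space}
\label{S:hyperbolic}

The proof of \eqref{E:final} used the norm only through
\eqref{E:Crofton}, so it is not confined to translation-invariant
metrics. Consider real hyperbolic space $(\mathbb{H}^n, d)$, which is
positive definite \cite[Theorem 3.6]{MM-pdms}. Its totally geodesic
hyperplanes carry an isometry-invariant Radon measure $\nu$ for which
the hyperplanes through any one point are null, and those separating
$x$ from $y$ have measure $d(x,y)$ (see \cite{Robertson}).

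\begin{cor}
  \label{T:hyperbolic}
  If $K \subseteq \mathbb{H}^n$ is nonempty, compact, and geodesically
  convex, then
  \[
    \Mag(K,d) \le \sum_{m=0}^n \frac{1}{2^m m!} \,
    \nu^m \bigl\{ (H_1, \dots, H_m) :
    K \cap H_1 \cap \dots \cap H_m \neq \emptyset \bigr\}.
  \]
\end{cor}

\begin{proof}
  In the Klein model, $K$ belongs to $\mathcal{K}^n$ and totally
  geodesic hyperplanes are the traces of affine ones. Thus
  \eqref{E:Crofton}, and with it \eqref{E:final}, holds with $d$ in
  place of the norm. The terms with $m > n$ vanish: in a generic
  $S \in \Omega_m$ no hyperplane contains the intersection of the
  preceding ones, which forces $m \le n$.
\end{proof}

\section{Some remarks on Poisson hyperplanes}
\label{S:Poisson}

Nothing in this section is needed above, but it may explain where the
functions $\psi_x$ come from. Cut $K$ into cells by a Poisson process
of hyperplanes with intensity measure $\nu$. Two points share a cell
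with probability $e^{-\norm{x-y}}$; this is the type of representation
used in \cite{Mondrian,ORTr}. The denominator in \eqref{E:mag-def} is
therefore the expectation of $\sum_C w(C)^2$, summed over the cells,
and Cauchy--Schwarz bounds the magnitude by the expected number of
cells. That number is $\sum_m 2^{-m} \mu_m^E(K)$, so this naive
argument loses a factor of $2^m$ in the $m$th term. The loss matters,
since the deduction of Reisner's inequality in \cite[Section 3]{MM-HT}
needs the exact top coefficient.

To recover the factor, we record only the hyperplanes through the
lowest point of the cell of $x$, listed in random order. The law of
this tuple is $\psi_x \, d\lambda$, which accounts for the first
identity in \eqref{E:two-identities}. For the second, discard the
hyperplanes that separate $x$ from $y$ and double the intensity of the
rest. The two points now always share a cell, and the law of the
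corresponding tuple is $e^{\norm{x-y}} \psi_x \psi_y \, d\lambda$.
This doubling is what allows $\lambda$ to be built from $\nu/2$
instead of $\nu$.

\end{document}
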